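\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm im}}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\eca}{{\rm ECa}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\frF}{\mathfrak F}
\newcommand{\tX}{\widetilde{X}}

\title{The Abel map and the Brill--Noether strata\\ of arbitrary elliptic germs}
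\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX$ be any resolution of an elliptic normal surface singularity, $Z$ any effective
exceptional cycle and $l'$ any Chern class. We give a closed formula for $h^1$ on
$\pic^{l'}(Z)$, we determine the exact image of the Abel map, and we compute the cycle of
fixed components of every line bundle. This removes the restrictions from the structure
theorems of Nagy and N\'emethi for elliptic germs, and it answers their questions on
wandering points and fixed components. The formula for $h^1$ is a special case of a
theorem valid for all normal surface singularities. We also prove a converse: $h^1$ is
constant on the closure of every Abel image only for rational and elliptic germs.
Finally, the Weak End Curve Condition implies the End Curve Condition on every good
resolution of an elliptic germ with rational homology sphere link, but the implication
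fails in arithmetic genus two.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

\subsection{}
The Brill--Noether theory of a smooth projective curve describes how $h^1$ varies among
the line bundles of a given degree. Nagy and N\'emethi \cite{NNI} carried this problem
over to a resolution $\tX\to X$ of a complex normal surface singularity $(X,o)$. For an
effective exceptional cycle $Z$ and a Chern class $l'$ one wishes to know the sets
$$W_{l',k}(Z):=\{\calL\in\pic^{l'}(Z)\,:\,h^1(Z,\calL)=k\},$$
and also the partition of $\pic^{l'}(Z)$ according to the cycle of fixed components. The
bundles without fixed components form the image of the Abel map
$c^{l'}(Z):\eca^{l'}(Z)\to\pic^{l'}(Z)$.

\begin{para}
The elliptic case is the subject of \cite{NNIII}. It is proved there that the closure of
an Abel image is an affine subspace along which $h^1$ is constant (Theorem 5.1.1), and
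that the closures of the strata of both types are unions of such subspaces (Theorems
6.3.1, 6.4.1 and 7.1.2). These results assume that the link is a rational homology
sphere, that $\tX$ is both minimal and good, that $Z\gg0$, and that $l'$ is nef. Even in
this setting three points are left open. The deepest $h^1$--stratum of a non--Gorenstein
germ contains `wandering points' of unknown number and position (Questions 6.4.3). The
fixed cycles on $\pic^0$ of a Gorenstein germ are not known in general when the minimally
elliptic cycle has self--intersection $-1$ (Questions 4.2.2 and 6.3.3). For general $l'$
the list of fixed cycles, the Abel images themselves and the strata of fixed components
are not determined explicitly (Remark 7.1.6 and Problem 7.1.7).
\end{para}

\begin{para}
In this note we solve the problem for \emph{every elliptic germ, every resolution, every
$Z$ and every $l'$}. The effective cycles whose dualizing sheaf is numerically trivial
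form a chain $D_1<\dots<D_n$. A computation sequence reduces everything to the case when
$l'$ is nef on $Z$, and then the answer is the following. By a coset we mean a fibre of a
restriction map $\pic^{l'}(Z)\to\pic^{l'}(D)$.

\smallskip
(a) For every $\calL\in\pic^{l'}(Z)$,
$$h^1(Z,\calL)=\#\{\,j\,:\,D_j\leq Z,\ \calL|_{D_j}\simeq\omega_{D_j}\}.$$
The locus $\{h^1\geq k\}$ is a disjoint union of cosets of codimension exactly $k$. We
give their number and all their incidences (Theorem \ref{th:W}).

(b) The image of $c^{l'}(Z)$ is one explicit coset from which finitely many explicit,
disjoint cosets of codimension one are removed (Theorem \ref{th:Abel}).

(c) The fixed cycles are produced by two kinds of computation sequences, and each stratum
of fixed components is an explicit coset minus finitely many explicit cosets
(Theorem \ref{th:F}).

\smallskip
In particular, the wandering points are distinct and they form an arithmetic progression
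from the trivial bundle to $\Omega^2_{\tX}(Z_K)$ (Corollary \ref{cor:wander}). Questions
4.2.2 and 6.3.3 of \cite{NNIII} have affirmative answers (Corollary \ref{cor:pic0}).
\end{para}

\begin{para}
We also examine what happens without ellipticity. The formula of (a) extends to
\emph{all} normal surface singularities, for the Chern classes with
$2\chi(D)+(l',D)\geq0$ for $0<D\leq Z$ (Theorem \ref{th:count}). In contrast, the
constancy of $h^1$ on the closures of the Abel images fails for \emph{every} germ which
is neither rational nor elliptic (Theorem \ref{th:converse}).

The second main result of \cite{NNIII} states that the Weak End Curve Condition (WECC)
implies the End Curve Condition (ECC) on the minimal resolution of an elliptic germ. This
follows at once from (b), on any good resolution (Corollary \ref{cor:ECC}). Example
\ref{ex:WECC} shows that the implication is false already for $\min\chi=-1$.
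\end{para}

\begin{para}
Our method differs from that of \cite{NNIII}. It starts from the `automatic adjunction'
of Catanese, Franciosi, Hulek and Reid \cite{CFHR}. Under the above numerical condition,
Konno and Mendes Lopes \cite[Lemma 1.6]{KML} showed that $h^1(Z,\calL)\neq0$ forces
$\calL|_D\simeq\omega_D$ for some $D$; Theorem \ref{th:count} turns this into an exact
count. For elliptic germs, special cases of (a) are R\"ohr's vanishing theorem (see
\cite[\S2.1]{O17}), the formulae of N\'emethi \cite{N99} and Okuma \cite{O05} for $p_g$,
and Okuma's computation \cite{O17} of $h^1(\calO_{\tX}(-l))$ when this bundle has no
fixed components. After \cite{NNIII}, Nagy, N\'emethi and Okuma \cite{NNO} bounded, in
terms of $\min\chi$, the multiple from which the Abel maps $c^{kl'}$ stabilize. They also
found non--elliptic germs for which stabilization is immediate. Thus that property,
unlike the one in Theorem \ref{th:converse}, does not characterize ellipticity.
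\end{para}

\begin{para}
Section \ref{s:prel} fixes the notation and section \ref{s:count} proves the counting
formula. Section \ref{s:ell} develops the elliptic sequence on an arbitrary resolution.
Sections \ref{s:Abel}, \ref{s:W} and \ref{s:F} treat the Abel map, the
$h^1$--stratification and the fixed components. Section \ref{s:sharp} contains the
converse and the results on end curves.
\end{para}

\section{Preliminaries and notations}\label{s:prel}

\subsection{The resolution}
Let $\tX\to X$ be any resolution of a complex normal surface singularity, with
exceptional curve $E=\cup_vE_v$. The curves $E_v$ may be singular and of any genus. Let
$L$ be the lattice of cycles with its negative definite form $(\,,\,)$, let
$L'\subset L\otimes\Q$ be the dual lattice, and define $E^*_v\in L'$ by
$(E_v^*,E_w)=-\delta_{vw}$. Inequalities, minima and maxima of cycles are taken
coefficientwise, and $|D|$ is the support of $D$.

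For $D\geq0$ we say that $l'\in L'$ is \emph{nef on} $D$ if $(l',E_v)\geq0$ for all
$E_v\leq D$. We write $l'\perp D$ if $(l',E_v)=0$ for all $E_v\leq D$. The classes which
are nef on $E$ form the cone $-\calS'$.

Put $Z_K:=-c_1(\Omega^2_{\tX})$ and $\chi(x):=-(x,x-Z_K)/2$. Then
$\chi(x+y)=\chi(x)+\chi(y)-(x,y)$ and $\chi(E_v)\leq1$. If $D>0$ and $c_1(\calL)=l'$, then
$\chi(\calL|_D)=\chi(D)+(l',D)$. The dualizing sheaf of $D$ is
$\omega_D=\Omega^2_{\tX}(D)|_D$, of class $D-Z_K$.

\subsection{Picard groups and cosets}\label{ss:cosets}
For $Z\geq0$ let $\pic^{l'}(Z)$ be the set of line bundles on $Z$ which have degree
$(l',E_v)$ on each $E_v\leq Z$; for $Z=0$ it is a point. It is a torsor under the
connected algebraic group $\pic^0(Z)=H^1(\calO_Z)/H^1(|Z|,\Z)$ of dimension
$h^1(\calO_Z)$.

For $0\leq D\leq Z$ the maps $H^1(\calO_Z)\to H^1(\calO_D)$ and
$H^1(|Z|,\Z)\to H^1(|D|,\Z)$ are onto, the second by the Mayer--Vietoris sequence. Hence
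$\pic^0(Z)\to\pic^0(D)$ is onto with connected kernel. This kernel is a vector space if
$H^1(|Z|,\Z)=H^1(|D|,\Z)$. A \emph{coset of level} $D$ is a fibre of
$\pic^{l'}(Z)\to\pic^{l'}(D)$. It is closed, smooth and irreducible, of codimension
$h^1(\calO_D)$. Two cosets of comparable levels are nested or disjoint.

\subsection{Fixed components and the Abel map}\label{ss:fixed}
Let $\calL\in\pic^{l'}(Z)$. For $0\leq x\leq Z$ we have the exact sequence
$$0\to\calL(-x)|_{Z-x}\to\calL\to\calL|_x\to0.$$
As $\calO_x$ has no embedded points, for each section $\sigma$ of $\calL$ there is a
largest cycle $\nu(\sigma)\leq Z$ on which $\sigma$ vanishes. The minimum $f(\calL)$ of
these cycles is attained by a general section. It is the \emph{cycle of fixed components}
of $\calL$. The class $l'-f(\calL)$ is nef on $Z-f(\calL)$, and for
$0\leq x\leq f(\calL)$ the exact sequence gives
\begin{equation}\label{eq:shift}
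f(\calL)=x+f(\calL(-x)|_{Z-x}),\qquad
h^1(Z,\calL)=h^1(Z-x,\calL(-x))-\chi(x)-(l',x).
\end{equation}
The Abel map $c^{l'}(Z)$ sends a possibly empty effective Cartier divisor on $Z$ of class
$l'$ to its line bundle. Its image is $\{\calL:f(\calL)=0\}$. We will often use that a
section of a numerically trivial bundle on a reduced connected curve vanishes everywhere
or nowhere.

\begin{para}\label{p:seq} {\bf Computation sequences.}
Fix $Z$ and $l'$. For $0\leq x\leq Z$ there is a smallest cycle $s(x)$ among those $l$
for which $x\leq l\leq Z$ and $l'-l$ is nef on $Z-l$. It is found by Laufer's algorithm
\cite{La72}: put $z_0=x$, and put $z_{i+1}=z_i+E_{v(i)}$ as long as there is some
$E_{v(i)}\leq Z-z_i$ with $(z_i,E_{v(i)})>(l',E_{v(i)})$. Indeed, let $l\geq z_i$ be as
above. If $l$ and $z_i$ had the same $E_{v(i)}$--coefficient, then $E_{v(i)}\leq Z-l$ and
$(l,E_{v(i)})\geq(z_i,E_{v(i)})>(l',E_{v(i)})$, which is false. So $l\geq z_{i+1}$. In
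particular,
\begin{equation}\label{eq:s}
x\leq f(\calL)\ \Longrightarrow\ s(x)\leq f(\calL).
\end{equation}
\end{para}

\begin{para} {\bf The case of $\tX$.}
Given $l'$, take $Z\gg0$ with $l'-Z+Z_K\in-\calS'$. Then $\pic(\tX)=\pic(Z)$, and
$H^1(\tX,\calL(-Z))=0$ for $\calL\in\pic^{l'}(\tX)$ by the generalized
Grauert--Riemenschneider vanishing. Hence $h^1(\tX,\calL)=h^1(Z,\calL)$ and
$f(\calL|_Z)=\min\{Z,f(\calL)\}$. Therefore our statements hold for $\tX$ in place of
$Z$, with the conditions `$\leq Z$' omitted.
\end{para}

\section{Line bundles and dualizing sheaves. A counting formula}\label{s:count}

In this section $(X,o)$ is arbitrary. We fix $Z>0$ and $l'\in L'$.

\subsection{Duality}\label{ss:dual}
Let $\calL\in\pic^{l'}(Z)$. For $0\leq D\leq Z$ set
$V_D:=H^0(D,\omega_D\otimes\calL^{-1})=H^1(D,\calL)^*$. This is the subspace of those
elements of $V_Z$ which vanish on $Z-D$. For $0\neq\sigma\in V_Z$ the cycle
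$P=P(\sigma):=Z-\nu(\sigma)$ is the smallest one with $\sigma\in V_P$. As a section on
$P$, $\sigma$ does not vanish identically on any $E_v\leq P$. Hence, cf. \cite{CFHR},
\begin{equation}\label{eq:adj}
P-Z_K-l'\ \mbox{ is nef on }\ P.
\end{equation}

\subsection{Admissible Chern classes}
\begin{definition}
A cycle $D>0$ is \emph{$l'$--canonical} if $D-Z_K-l'\perp D$. The class $l'$ is
\emph{admissible} on $Z$ if every $0<D\leq Z$ on which $D-Z_K-l'$ is nef is
$l'$--canonical.
\end{definition}

An $l'$--canonical cycle is determined by its support. Since
$(D-Z_K-l',D)=-2\chi(D)-(l',D)$, the class $l'$ is admissible whenever
\begin{equation}\label{eq:num}
2\chi(D)+(l',D)\geq0\quad\mbox{for all }\ 0<D\leq Z.
\end{equation}

\begin{theorem}\label{th:count} {\bf (Counting formula)}
Assume that $l'$ is admissible on $Z$.

(a) Two connected $l'$--canonical cycles $\leq Z$ are comparable or have disjoint
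supports.

(b) For every $\calL\in\pic^{l'}(Z)$,
$$h^1(Z,\calL)=\#\{\,0<D\leq Z\,:\,|D|\mbox{ is connected and }\calL|_D\simeq\omega_D\}.$$
In particular, each locus $\{h^1\geq k\}$ is a finite union of cosets.
\end{theorem}

\begin{proof}
{\it (a)} Let $D,D'$ be two such cycles, and write $M:=\max\{D,D'\}=D+a=D'+a'$. The
cycles $a,a'\geq0$ have no common component. If $E_v\leq M$ and $E_v\not\leq a$, then
$E_v\leq D$ and
$$(M-Z_K-l',E_v)=(a,E_v)\geq0.$$
The same holds with $a'$ and $D'$. Thus $M-Z_K-l'$ is nef on $M$, and by admissibility
all these numbers vanish. So $|a|$ is a union of connected components of $|M|$. If
$|D|$ meets $|D'|$, then $|M|$ is connected. Hence either $a=0$, or $|a|=|M|$ and $a'=0$.

{\it (b)} Let $\Sigma$ be the set on the right hand side. For $D\in\Sigma$ choose
$\sigma_D\in V_D$ without zeros on $|D|$. We show that these elements form a basis of
$V_Z$.

Let $0\neq\sigma\in V_Z$ and $P=P(\sigma)$. By (\ref{eq:adj}) and admissibility
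$\omega_P\otimes\calL^{-1}$ is numerically trivial, so $\sigma$ trivializes it. Hence any
connected component $D$ of $P$ belongs to $\Sigma$. Choose $c\in\C$ such that
$\sigma-c\sigma_D\in V_P$ vanishes at one point of $|D|$. Then it vanishes on $|D|$, so it
lies in $V_{P'}$ for some $P'<P$. By induction the $\sigma_D$ span $V_Z$.

Suppose that they satisfy a nontrivial relation, and let $D$ be maximal among the cycles
which occur in it. By {\it (a)} each of the others is smaller than $D$ or disjoint from
it. As $V_{D+D^*}=V_D\oplus V_{D^*}$ for $D^*$ disjoint from $D$, the section $\sigma_D$
is a combination of sections $\sigma_{D'}$ with $D'<D$. Viewed in $V_D$, each
$\sigma_{D'}$ vanishes on $|D-D'|$, hence on $|D|$. This contradicts the choice of
$\sigma_D$.

Finally, by {\it (a)} a nonempty intersection of sets $\{\calL:\calL|_D\simeq\omega_D\}$
with connected $D$ is a coset, whose level is the maximum of the cycles involved.
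\end{proof}

\begin{remark}
The bound (\ref{eq:num}) cannot be lowered to $-1$. If $Z$ is a smooth curve of genus two
and the degree is one, then $\{h^1\geq1\}$ is a copy of $Z$, which is not a finite union
of cosets.
\end{remark}

\section{Elliptic singularities. The elliptic sequence of any resolution}\label{s:ell}

In sections \ref{s:ell}--\ref{s:F} the germ is elliptic, that is,
$\min_{l>0}\chi(l)=0$.

\subsection{The cycles $D_j$ and $Y_j$}\label{ss:D}
By \cite[Prop. 3.2]{La77}, see also \cite[\S2.1]{O17}, there is a cycle $C>0$ with
$\chi(C)=0$, the minimally elliptic cycle, such that every $x>0$ with $\chi(x)=0$ is
connected and satisfies $x\geq C$. From $\chi(x+y)\geq0$ we get
\begin{equation}\label{eq:ell}
(x,y)\leq\chi(y)\qquad\mbox{if }\ x,y\geq0\ \mbox{ and }\ \chi(x)=0,
\end{equation}
with equality exactly when $\chi(x+y)=0$.

By (\ref{eq:num}) a class which is nef on $Z$ is admissible on $Z$. A $0$--canonical
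cycle has $\chi=0$, so it is connected and contains $C$. By Theorem \ref{th:count}{\it
(a)} these cycles form a chain. As $h^1(\calO_C)=h^0(\calO_C)>0$, part {\it (b)} shows
that $C$ is one of them. We denote the chain by
$$C=D_1<D_2<\dots<D_n,$$
and we set $D_0:=0$ and $Y_j:=D_j-D_{j-1}$. Then $Y_j\perp D_{j-1}$, hence $\chi(Y_j)=0$
and $Y_j\geq C$. In the setting of \cite{NNIII} one has $n=m+1$, $D_j=C'_{n-j}$ and
$Y_j=Z_{B_{n-j}}$, cf. \cite[Remark 3.3.2]{NNIII}.

If $l'$ is nef on $Z$ we put
$$r(Z,l'):=\max\{\,j\geq0\,:\,D_j\leq Z,\ (l',D_j)=0\}.$$
An $l'$--canonical cycle $D\leq Z$ satisfies $2\chi(D)+(l',D)=0$, hence $l'\perp D$. So
these cycles are $D_1,\dots,D_r$, where $r=r(Z,l')$, and Theorem \ref{th:count} reads
\begin{equation}\label{eq:count}
h^1(Z,\calL)=\#\{\,1\leq j\leq r\,:\,\calL|_{D_j}\simeq\omega_{D_j}\}
\qquad(\calL\in\pic^{l'}(Z)).
\end{equation}

Let $B$ be a reduced connected cycle which has no common component with $C$. By
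(\ref{eq:count}) $h^1(\calO_B)=0$, so $H^1(B,\Z)=0$ and $(C,B)\leq\chi(B)=1$. Therefore
$H^1(|Z|,\Z)=H^1(|C|,\Z)$ for all $Z\geq C$. In particular the kernel of
$\pic^0(Z)\to\pic^0(C)$ is a vector space, and the cosets of level $D_j$, $j\geq1$, are
affine spaces.

The first part of the next lemma is a version of \cite[Lemma 2.13]{N99}.

\begin{lemma}\label{lem:basic}
(a) Let $x\geq0$ have a common component with $D_j$, and assume that $-x$ is nef on
$D_j-\min\{x,D_j\}$. Then $x\geq Y_j$. In particular, $Y_1\leq Y_2\leq\dots\leq Y_n$.

(b) Let $l'$ be nef on $Z$, let $j\geq0$, and let $0<x\leq Z$ satisfy $\chi(D_j+x)=0$ and
$l'-x\perp D_j$. Then $|s(x)-x|$ is disjoint from $|D_j|$, and
$\chi(D_j+s(x))=(l',s(x)-x)=0$.
\end{lemma}

\begin{proof}
{\it (a)} Set $x_0:=\min\{x,D_j\}>0$ and $y:=D_j-x_0$. For $E_v\leq y$ we have
$E_v\not\leq x-x_0$, hence $(y-Z_K,E_v)=-(x_0,E_v)\geq-(x,E_v)\geq0$. As the class $0$ is
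admissible, $y$ is one of $D_0,\dots,D_{j-1}$. So $x\geq x_0\geq Y_j$. For the last claim
take $x=Y_{j+1}$.

{\it (b)} Let $\{z_i\}$ be the sequence of \ref{p:seq}. Assume by induction that
$|z_i-x|$ is disjoint from $|D_j|$ and that $\chi(D_j+z_i)=0$, and write $v=v(i)$. As
$l'-z_i\perp D_j$, we have $E_v\not\leq D_j$. By (\ref{eq:ell}),
$$1\leq1+(l',E_v)\leq(z_i,E_v)\leq(D_j+z_i,E_v)\leq\chi(E_v)\leq1.$$
Hence $(l',E_v)=(D_j,E_v)=0$ and $\chi(D_j+z_{i+1})=0$.
\end{proof}

\subsection{The computation sequence starting from $C$}
The last part of the next lemma extends the comparison of the two elliptic sequences in
\cite{NNtop}.

\begin{lemma}\label{lem:down}
Let $l'$ be nef on $Z$, assume that $r:=r(Z,l')\geq1$, and set $F:=s(C)$.

(a) For $1\leq j\leq r$ one has $F=s(Y_j)$, and $|F-Y_j|$ is disjoint from $|D_{j-1}|$.

(b) $\chi(F)=(l',F)=0$.

(c) $r(Z-F,l'-F)=r-1$.
\end{lemma}

\begin{proof}
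Since $D_j-\min\{F,D_j\}\leq Z-F$ and $l'\perp D_j$, Lemma \ref{lem:basic}{\it (a)} gives
$F\geq Y_j\geq C$. So $F=s(Y_j)$. Now Lemma \ref{lem:basic}{\it (b)}, applied to $x=Y_j$
and $D_{j-1}$, proves {\it (a)}. Its case $j=1$ proves {\it (b)}.

By {\it (a)} for $j=r$ we have $D_{r-1}+F\leq Z$ and $F\perp D_{r-1}$. Thus
$r(Z-F,l'-F)\geq r-1$. If the inequality is strict, then $D_r+F\leq Z$ and $F\perp D_r$.
Choose a minimal cycle $0<x\leq F$ with $\chi(x)=0$ and $x\perp D_r$, and set $Q:=D_r+x$.
Suppose that $(Q-Z_K,E_v)<0$ for some $E_v\leq Q$. Then $E_v\not\leq D_r$, hence
$x-E_v\geq C$, and
$$0\leq\chi(x-E_v)=\chi(E_v)+(Q-Z_K,E_v)-(D_r,E_v)\leq-(D_r,E_v)\leq0.$$
So $\chi(x-E_v)=0$ and $x-E_v\perp D_r$, against the minimality of $x$. Therefore $Q-Z_K$
is nef on $Q$, and $Q$ is $0$--canonical. But $D_r<Q\leq Z$ and $(l',Q)=0$, which
contradicts the definition of $r$.
\end{proof}

Set $\calN:=\calO_{\tX}(Y_n)$. For $Z=D_n$ and $l'=0$ we have $F=s(Y_n)=Y_n$. Hence part
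{\it (a)} gives
\begin{equation}\label{eq:N}
\calO_{D_{j-1}}(Y_j)\simeq\calN|_{D_{j-1}},\qquad\mbox{and so}\qquad
\omega_{D_j}|_{D_i}\simeq\omega_{D_i}\otimes\calN^{\,j-i}\quad(1\leq i\leq j\leq n).
\end{equation}

\subsection{The genera $g_j$}\label{ss:g}
Put $g_j:=h^1(\calO_{D_j})=h^0(\calO_{D_j})$. By (\ref{eq:count}) $g_0=0$ and $g_n=p_g$.
Moreover, $g_j-g_{j-1}$ equals $1$ if $\omega_{D_j}$ is trivial and $0$ otherwise.

For $1\leq i\leq j\leq n$ we write $i\preceq j$ if
$\omega_{D_j}|_{D_i}\simeq\omega_{D_i}$, that is, if $\calN^{\,j-i}|_{D_i}$ is trivial.
This relation is transitive. Formula (\ref{eq:count}) for $\calL=\omega_{D_j}$ gives
\begin{equation}\label{eq:g}
g_j=\#\{\,i\,:\,i\preceq j\}.
\end{equation}
In particular $g_i<g_j$ whenever $i\preceq j$ and $i\neq j$.

Let $\gamma$ be the order of $\calN|_C$ in $\pic(C)$ if this is finite, and let
$\gamma:=1$ otherwise. If the link is a rational homology sphere, then $\pic(C)$ has no
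torsion and $\gamma=1$. For numerically Gorenstein germs, the fact that such an order
governs $p_g$ is due to Okuma \cite{O05}.

\begin{proposition}\label{prop:g}
One has $g_j=\min\{\lceil j/\gamma\rceil,\,p_g\}$. If $g_i<p_g$ then
$\calN^\gamma|_{D_i}$ is trivial. For $1\leq i<j\leq n$, one has $i\preceq j$ if and only
if $\gamma\mid j-i$ and $g_i<p_g$.
\end{proposition}

\begin{proof}
Let $\beta\geq0$ be the largest index for which $\calN|_{D_\beta}$ has finite order. As
$(Y_n,D_n)=(Y_n,Y_n)<0$, we have $\beta<n$. The kernel of $\pic^0(D_i)\to\pic^0(C)$ has no
torsion, so $\calN|_{D_i}$ has order $\gamma$ for $1\leq i\leq\beta$. Hence, for $i<j$,
the relation $i\preceq j$ means that $\gamma\mid j-i$ and $i\leq\beta$. By (\ref{eq:g})
$g_j=\lceil j/\gamma\rceil$ for $j\leq\beta+1$.

If $\beta+1<n$, then $\calN^\gamma$ gives a nontrivial element of the connected kernel of
$\pic^0(D_{\beta+1})\to\pic^0(D_\beta)$. So $g_{\beta+1}>g_\beta$, that is,
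$\gamma\mid\beta$. Then (\ref{eq:g}) gives $g_j=\beta/\gamma+1$ for all $j>\beta$. Thus in
all cases $g_{\beta+1}=p_g$, and the formula for $g_j$ holds. In particular $g_i<p_g$
implies $i\leq\beta$. The other two statements follow.
\end{proof}

\section{The image of the Abel map}\label{s:Abel}

\subsection{Critical components}
In this section $l'$ is nef on $Z$; otherwise the Abel image is empty. Put $r:=r(Z,l')$.
By Lemma \ref{lem:basic}{\it (a)},
\begin{equation}\label{eq:deg}
(l',Y_j)\geq(l',Y_{r+1})\geq1\qquad\mbox{if }\ j>r\ \mbox{ and }\ D_j\leq Z.
\end{equation}

\begin{definition}
A component $E_w$ is \emph{critical} for $(Z,l')$ if $r<n$, $g_{r+1}>g_r$, and
$$E_w\not\leq D_{r+1},\qquad D_{r+1}+E_w\leq Z,\qquad(l',E_w)=0,\qquad
l'-E_w\perp D_{r+1}.$$
In $\pic^{l'}(Z)$ we consider the cosets
$$T:=\{\calL:\calL|_{D_r}\mbox{ is trivial}\},\qquad
T_w:=\{\calL:\calL(-E_w)|_{D_{r+1}}\mbox{ is trivial}\}\quad(E_w\mbox{ critical}).$$
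\end{definition}

By Proposition \ref{prop:g} the critical components are determined by the intersection
numbers, $\gamma$ and $p_g$. Let $E_w$ be critical. Then
$1\leq(l',D_{r+1})=(E_w,D_{r+1})\leq\chi(E_w)\leq1$, so
\begin{equation}\label{eq:crit}
(E_w,D_{r+1})=\chi(E_w)=1,\qquad\chi(D_{r+1}+E_w)=0.
\end{equation}
Also $(E_w,D_r)=(l',D_r)=0$, so $E_w$ is disjoint from $|D_r|$. Hence $T_w$ has
codimension one in $T$.

\begin{lemma}\label{lem:up}
Let $E_w$ be critical and set $R:=s(E_w)$. Then $|R-E_w|$ is disjoint from $|D_{r+1}|$,
$\chi(R)=1$, $(l',R)=0$, and $r(Z-R,l'-R)=r+1$.
\end{lemma}

\begin{proof}
The first three claims follow from (\ref{eq:crit}) and Lemma \ref{lem:basic}{\it (b)}.
They imply $D_{r+1}\leq Z-R$ and $l'-R\perp D_{r+1}$. If $r+2\leq n$ and
$D_{r+2}\leq Z-R$, then $(l'-R,D_{r+2})\geq2-\chi(R)>0$ by (\ref{eq:deg}) and
(\ref{eq:ell}).
\end{proof}

\subsection{The image}
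\begin{theorem}\label{th:Abel}
With the above notations the following facts hold.

(a) $h^1(Z,\calL)=g_r$ for all $\calL\in T$. If $\calL\notin T$, then $f(\calL)\geq C$.

(b) The cosets $T_w$ are pairwise disjoint. If $\calL\in T_w$, then $f(\calL)\geq E_w$.

(c) $\im\,(c^{l'}(Z))=T\setminus\bigcup_wT_w$, where $E_w$ runs over the critical
components.
\end{theorem}

\begin{proof}
{\it (a)} The first claim follows from (\ref{eq:count}). If $\calL\notin T$, then
$r\geq1$ and every section has a zero on $|D_r|$, so it vanishes on $|D_r|$. Now apply
Lemma \ref{lem:basic}{\it (a)} with $x=f(\calL)$ and $j=1$.

{\it (b)} Set $D:=D_{r+1}$. The bundle $\calO_D(E_w)$ has Euler characteristic $1$, and it
has $h^1=g_r$ by (\ref{eq:count}). So its $h^0$ equals $g_r+1=h^0(\calO_D)$. Hence all its
sections are multiples of the tautological one, and they vanish at the point
$E_w\cap|D|$. If $\calL\in T_w$, then every section of $\calL$ vanishes at this point. As
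$(l',E_w)=0$, it vanishes on $E_w$.

If $E_u\neq E_w$ is critical too, then $(D+E_w,E_u)\leq1$ by (\ref{eq:ell}) and
(\ref{eq:crit}). So $E_u\cap E_w=\emptyset$, and the tautological section of
$\calO_D(E_u)$ does not vanish at $E_w\cap|D|$. Thus
$\calO_D(E_u)\not\simeq\calO_D(E_w)$.

{\it (c)} By {\it (a)} and {\it (b)} the image is contained in the right hand side.
Conversely, let $\calL\in T$ with $l:=f(\calL)>0$. We show in three steps that $\calL$
lies in some $T_w$.

{\bf (I)} We claim that $H^1(Z-D_r,\calL(-D_r))=0$. Otherwise (\ref{eq:adj}) provides
$0<P\leq Z-D_r$ such that, with $Q:=P+D_r$, the class $Q-Z_K-l'$ is nef on $P$. On a
component $E_v$ of $D_r$ which is not in $P$ this class has degree $(P,E_v)\geq0$. So $Q$
is $l'$--canonical by admissibility. This is impossible, since $D_r<Q\leq Z$.

Therefore a trivialization of $\calL|_{D_r}$ extends to a section on $Z$, and $|l|$ is
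disjoint from $|D_r|$. It follows that
\begin{equation}\label{eq:pos}
0<x\leq l,\quad(l',x)=0\quad\Longrightarrow\quad\chi(x)>0.
\end{equation}
Indeed, $\chi(x)=0$ would give $C\leq l$ and $(l',C)=0$, hence also $C\leq D_r$.

{\bf (II)} Put $\rho:=r(Z-l,l'-l)$. The bundle $\calL(-l)|_{Z-l}$ has no fixed
components. By {\it (a)} it is trivial on $D_\rho$ and its $h^1$ is $g_\rho$. By
(\ref{eq:shift}) $\chi(l)+(l',l)=g_\rho-g_r$, and this number is positive by
(\ref{eq:pos}). So $\rho>r$. Now (\ref{eq:deg}) and (\ref{eq:ell}) give
$$\chi(l)+(l',l)=g_\rho-g_r\leq\rho-r\leq(l',D_\rho)=(l,D_\rho)\leq\chi(l).$$
Since $(l',l)\geq0$, equality holds throughout. In particular $(l',l)=0$, $g_{r+1}>g_r$
and $(l',D_{r+1})=1$.

{\bf (III)} Set $D:=D_{r+1}\leq D_\rho$ and $x:=\min\{l,D\}$. The cycles $l-x$ and $D-x$
have no common component, and $l'-l\perp D$. Hence
$$2\chi(x)=(x,D-x)\leq(l,D-x)=(l',D-x)\leq1.$$
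So $\chi(x)=0$, and $x=0$ by (\ref{eq:pos}). As $(l,D)=1$, exactly one component $E_w$ of
$l$ meets $|D|$, and its coefficient in $l$ is one. Thus
$\calL(-E_w)|_D\simeq\calL(-l)|_D$ is trivial. Moreover $E_w\not\leq D$, $(l',E_w)=0$ and
$D+E_w\leq D_\rho+l\leq Z$. So $E_w$ is critical and $\calL\in T_w$.
\end{proof}

\section{The stratification according to $h^1$}\label{s:W}

\subsection{The strata for arbitrary $Z$ and $l'$}\label{ss:W}
Now $Z>0$ and $l'\in L'$ are arbitrary. Set
$$F_0:=s(0),\qquad h_0:=-\chi(F_0)-(l',F_0),\qquad r:=r(Z-F_0,l'-F_0).$$
These data are topological. If $l'$ is nef on $Z$, then $F_0=0$ and $h_0=0$. For
$0\leq j\leq r$ put
$$A_j:=\{\calL\in\pic^{l'}(Z)\,:\,\calL(-F_0)|_{D_j}\simeq\omega_{D_j}\}.$$
This is a coset of codimension $g_j=\min\{\lceil j/\gamma\rceil,p_g\}$, and
$A_0=\pic^{l'}(Z)$.

\begin{theorem}\label{th:W} {\bf (Structure of the $h^1$--stratification)}

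(a) $h^1(Z,\calL)=h_0+\#\{\,1\leq j\leq r\,:\,\calL\in A_j\}$.

(b) Let $1\leq i<j\leq r$. Then $A_j\subset A_i$ if $\gamma\mid j-i$ and $g_i<p_g$.
Otherwise $A_i\cap A_j=\emptyset$.

(c) The values of $h^1$ on $\pic^{l'}(Z)$ are the numbers $h_0+k$ with $0\leq k\leq g_r$,
and
$$\overline{W_{l',h_0+k}(Z)}=\{h^1\geq h_0+k\}=\bigsqcup_{j\leq r,\ g_j=k}A_j.$$
This set is smooth of pure codimension $k$. It has $\gamma$ components if $0<k<g_r$, and
$r-\gamma(g_r-1)$ components if $k=g_r>0$.
\end{theorem}

\begin{proof}
By (\ref{eq:s}) $F_0\leq f(\calL)$, so {\it (a)} follows from (\ref{eq:shift}) and
(\ref{eq:count}). For $1\leq i\leq j$, a bundle of $A_j$ lies in $A_i$ exactly when
$i\preceq j$. So {\it (b)} follows from Proposition \ref{prop:g}. Let $j_1<j_2<\cdots$ be
the positive indices with $\calL\in A_j$. By (\ref{eq:g}) $g_{j_k}=k$. Hence
$h^1(Z,\calL)\geq h_0+k$ if and only if $\calL$ lies in some $A_j$ with $g_j=k$, and this
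$j$ is unique. As $\{h^1\geq h_0+k+1\}$ has larger codimension, its complement is dense in
$\{h^1\geq h_0+k\}$. The number of components follows from the formula for $g_j$.
\end{proof}

\subsection{The wandering points}
\begin{corollary}\label{cor:wander}
Assume that the link is a rational homology sphere, take $l'=0$, and suppose that
$\alpha:=n-p_g>0$. Let $\kappa\in\pic^0(\tX)=\C^{p_g}$ be the unique bundle with
$\kappa|_{D_n}\simeq\omega_{D_n}$. Then $\kappa\neq0$, and
$$\overline{W_{0,p_g-1}}=\C\cdot\kappa,\qquad
W_{0,p_g}=\Big\{\,\frac{t}{\alpha}\,\kappa\ :\ t=0,1,\dots,\alpha\Big\}.$$
\end{corollary}

\begin{proof}
Here $\gamma=1$. So $A_{p_g},\dots,A_n$ are $\alpha+1$ distinct points on the affine line
$A_{p_g-1}$. Restriction identifies $\pic^0(\tX)$ with $\pic^0(D_{p_g})$, and
$\omega_{D_{p_g}}$ is trivial by \ref{ss:g}. By (\ref{eq:N}) the point $A_{p_g+t}$
corresponds to $\calN^t|_{D_{p_g}}$.
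\end{proof}

On the minimal resolution of a numerically Gorenstein germ $D_n=Z_K$, so
$\kappa=\Omega^2_{\tX}(Z_K)$. The $t$--th wandering point of \cite[Theorem 6.4.1]{NNIII}
is the bundle which agrees with $\calO(D_n-D_{n-t})$ on $D_{n-t}$. By (\ref{eq:N}) it is
$t\kappa/\alpha$. This answers the three questions of \cite[6.4.3]{NNIII}: the points are
distinct and nonzero, they lie on $\overline{W_{0,p_g-1}}$, and they are determined by
$p_g$ and the canonical bundle.

\section{The stratification according to the fixed components}\label{s:F}

\subsection{The possible fixed cycles}
We keep the notation of \ref{ss:W}. If $0\leq l\leq Z$ and $l'-l$ is nef on $Z-l$, put
$$\rho(l):=r(Z-l,l'-l),\qquad
T(l):=\{\calL\in\pic^{l'}(Z)\,:\,\calL(-l)|_{D_{\rho(l)}}\mbox{ is trivial}\}.$$
The set $T(l)$ is a coset of codimension $g_{\rho(l)}$. The \emph{successors} of $l$ are
the cycles $s(l+E_w)$, where $E_w$ is critical for $(Z-l,l'-l)$. Define
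$$F_{i+1}:=s(F_i+C)\qquad(0\leq i<r),$$
and for $0\leq i\leq r$ let $\frF_i$ consist of $F_i$ and all its iterated successors.

Note that $s(l+x)-l$ is the cycle `$s(x)$' of the pair $(Z-l,l'-l)$. So Lemmas
\ref{lem:down} and \ref{lem:up} apply at each step. Together with (\ref{eq:N}) they show
that $\rho(F_i)=r-i$, so that the definition makes sense, and that
\begin{equation}\label{eq:TF}
T(F_i)=\{\calL\,:\,\calL(-F_0)|_{D_{r-i}}\simeq\calN^{\,i}|_{D_{r-i}}\}.
\end{equation}
They also show that if $l$ is reached from $F_i$ by taking $t$ successors, then
\begin{equation}\label{eq:depth}
\rho(l)=r-i+t,\qquad g_{\rho(l)}=g_{r-i}+t,\qquad\chi(l)+(l',l)=t-h_0.
\end{equation}
Thus $l$ determines $t$ and $i$, and the sets $\frF_i$ are finite and pairwise disjoint.
Finally, if $l^+=s(l+E_w)$ is a successor of $l$, then $T(l^+)$ and $T(l)$ are the
preimages of the cosets $T_w\subset T$ of the pair $(Z-l,l'-l)$.

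\begin{theorem}\label{th:F} {\bf (Structure of the stratification by fixed components)}

(a) Let $\calL\in\pic^{l'}(Z)$, and let $i$ be the smallest index with $\calL\in T(F_i)$.
Then $f(\calL)\in\frF_i$ and $h^1(Z,\calL)=h_0+g_{r-i}$.

(b) For every $l\in\frF_i$,
$$\{\calL\,:\,f(\calL)=l\}=T(l)\setminus
\Big(\bigcup_{k<i}T(F_k)\ \cup\bigcup_{l^+\text{ successor of }l}T(l^+)\Big).$$

(c) This set is empty if, for some $k<i$, one has $g_{r-k}\leq g_{\rho(l)}$ and
$\calO(l-F_k)$ is trivial on $D_{\min\{\rho(l),r-k\}}$. Otherwise it is open and dense in
$T(l)$. It is nonempty for $l=F_0,\dots,F_r$ and for all $l\in\frF_0$.
\end{theorem}

\begin{proof}
Assume that $l\leq f(\calL)$ and that $l'-l$ is nef on $Z-l$. Apply Theorem \ref{th:Abel}
to $\calL(-l)|_{Z-l}$, and use (\ref{eq:shift}) and (\ref{eq:s}). We get three rules.

(i) If $\calL\notin T(l)$, then $s(l+C)\leq f(\calL)$.

(ii) If $\calL\in T(l^+)$ for a successor $l^+$ of $l$, then $l^+\leq f(\calL)$.

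(iii) If $\calL\in T(l)$ but $\calL$ lies in no such $T(l^+)$, then $f(\calL)=l$.

The index $i$ of {\it (a)} exists, since $T(F_r)=\pic^{l'}(Z)$. By (i) $F_i\leq f(\calL)$.
Then (ii) and (iii) lead to a cycle $l\in\frF_i$ with $f(\calL)=l$, and $\calL$ belongs to
the right hand side of {\it (b)} for this $l$. By (\ref{eq:shift}), Theorem
\ref{th:Abel}{\it (a)} and (\ref{eq:depth}),
$h^1(Z,\calL)=g_{\rho(l)}-\chi(l)-(l',l)=h_0+g_{r-i}$. As the sets $\frF_i$ are disjoint,
this proves {\it (a)} and one inclusion of {\it (b)}.

Conversely, let $\calL$ belong to the right hand side of {\it (b)}. By (i)
$F_i\leq f(\calL)$. The cosets decrease along a chain of successors from $F_i$ to $l$, so
they all contain $\calL$. Hence $l\leq f(\calL)$ by (ii), and $l=f(\calL)$ by (iii).

{\it (c)} The coset $T(l)$ is irreducible and each $T(l^+)$ is a proper closed subset of
it. So the stratum is open and dense in $T(l)$, unless $T(l)\subset T(F_k)$ for some
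$k<i$. By \ref{ss:cosets} this inclusion is the stated condition. For $l=F_i$ the
triviality in the condition means that $i=r$ or $r-i\preceq r-k$. In both cases
$g_{r-i}<g_{r-k}$, so the condition fails.
\end{proof}

\begin{remark}
Theorem \ref{th:F} gives the index sets and the strata asked for in
\cite[Remark 7.1.6]{NNIII}. It also settles \cite[Problem 7.1.7]{NNIII}: the stratum of
$l\in\frF_i$ is the shifted Abel image of $l'-l$ with $\cup_{k<i}T(F_k)$ removed. The two
sets agree for $i=0$, but not in general. For the minimal resolution of a minimally
elliptic germ, $l'=0$ and $l=C$, they differ by the trivial bundle.
\end{remark}

\begin{example}
The minimal resolution of $\{x^2+y^3+z^{6m+7}=0\}$ consists of a cuspidal rational curve
$E_0=C$ with $E_0^2=-1$, followed by a string $E_1,\dots,E_m$ of $(-2)$--curves. Here
$p_g=n=m+1$. For $l'=-E_0^*$ we have $r=0$, so $h^1$ vanishes on
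$\pic^{l'}(\tX)=\C^{m+1}$. Put $R_t:=E_t+\dots+E_{m+1-t}$. The successive critical
components are $E_1,E_2,\dots$, and the fixed cycles are $R_1+\dots+R_t$ for
$0\leq t\leq\lceil m/2\rceil$. The closures of their strata form a flag of affine
subspaces of codimension $t$.
\end{example}

\subsection{The case $l'=0$ for numerically Gorenstein germs}
\begin{corollary}\label{cor:pic0}
Let $\tX$ be the minimal resolution of a numerically Gorenstein elliptic germ with
arbitrary link. Then $f(\calL)\in\{Z_K-D_j\,:\,0\leq j\leq n\}$ for all
$\calL\in\pic^0(\tX)$, with at most one exception. There is no exception if $(X,o)$ is
Gorenstein or if $C^2\neq-1$.
\end{corollary}

\begin{proof}
Here $r=n$ and $D_n=Z_K$. Since $-Z_K$ is nef, so is each $D_j-Z_K$. By Lemma
\ref{lem:down}{\it (a)} and induction, $F_i=Z_K-D_{n-i}$.

Suppose that $E_w$ is critical for $-F_i$, and put $j:=n-i+1$ and $l:=s(F_i+E_w)$. As
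$E_w\not\leq D_j$, we have $j<n$. From $(F_i,E_w)=(D_{j-1},E_w)=0$ we get $(Z_K,E_w)=0$.
So $E_w^2=-2$ and $(Y_j,E_w)=1$ by (\ref{eq:crit}). As $F_{i-1}\perp D_j$, we also have
$Y_j+E_w\perp D_j$. Hence $Y_j^2=-1$, and $0>C^2=(Z_K,C)\geq(Z_K,Y_j)=Y_j^2$ gives
$C^2=-1$. Moreover $D_j+Y_j+E_w$ is $0$--canonical, and it has only one more component
than $D_j$. So it equals $D_{j+1}$. Thus $E_w=Y_{j+1}-Y_j$ is determined by $j$, and by
(\ref{eq:N})
$$T(l)=\{\calL\,:\,\calL|_{D_j}\simeq\calN^{\,i}|_{D_j}\}.$$
Since $g_j>g_{j-1}$, Proposition \ref{prop:g} gives $j=\gamma(g_j-1)+1$.

Assume that $g_j<p_g$, and put $j':=j+\gamma-1$. Then $j'<n$, $g_{j'}=g_j$, and
$\calN^\gamma|_{D_{j'}}$ is trivial. By (\ref{eq:TF}) $T(l)=T(F_{i-\gamma})$. So by
Theorem \ref{th:F}{\it (b)} neither $l$ nor its iterated successors occur as fixed cycles.

If $g_j=p_g$, then $j$ is uniquely determined and $T(l)$ is a single point. In this case
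$g_n=g_{n-1}$, as $j<n$. So $\omega_{Z_K}$ is nontrivial and $(X,o)$ is not Gorenstein.
\end{proof}

This answers Question 4.2.2 of \cite{NNIII}, and by \cite[Remark 6.3.2]{NNIII} also
Question 6.3.3. The example in the Appendix of \cite{NNIII} shows that the exception can
occur.

\section{The role of ellipticity. End curve conditions}\label{s:sharp}

\subsection{A characterization of rational and elliptic germs}
\begin{theorem}\label{th:converse}
Let $\tX$ be any resolution of a normal surface singularity. The following facts are
equivalent:

(a) $(X,o)$ is rational or elliptic;

(b) for every $l'\in-\calS'$ and $Z\gg0$, $h^1$ is constant on
$\overline{\im\,(c^{l'}(Z))}$.
\end{theorem}

\begin{proof}
In the elliptic case {\it (b)} follows from Theorem \ref{th:Abel}. In the rational case
$\pic^{l'}(Z)$ is a point. If {\it (a)} fails, we can choose a minimal cycle $P>0$ with
$\chi(P)<0$. Let $H$ be a union of discs disjoint from $|P|$, one transversal to each
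$E_v\not\leq P$. Set $\mathcal K:=\Omega^2_{\tX}(P+H)$ and $l':=c_1(\mathcal K)$. For
$Z\geq P$ we have $h^1(Z,\mathcal K)\geq h^1(\omega_P)>0$. We claim that
\begin{equation}\label{eq:dom}
\chi(x)+(l',x)=\chi(P-x)-\chi(P)+(H,x)>0\qquad\mbox{for all }\ x>0.
\end{equation}
The equality is a direct computation. Write $P-x=a-b$, where $a,b\geq0$ have no common
component. By Grauert--Riemenschneider vanishing $\chi(-b)=\chi(\Omega^2_{\tX}|_b)\geq0$.
So $\chi(P-x)=\chi(a)+\chi(-b)+(a,b)\geq\chi(a)$. If $a<P$, then $\chi(a)\geq0>\chi(P)$.
If $a=P$, then $x=b$ and $(H,x)>0$. This proves (\ref{eq:dom}). Its case $x=E_v$ shows
that $l'\in-\calS'$.

It remains to show that $c^{l'}(Z)$ is dominant and that $h^1$ vanishes somewhere on
$\pic^{l'}(Z)$. For rational homology sphere links this is the dominance criterion of
\cite{NNI}; the following argument covers all links. One of the finitely many sets
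$\{f=l\}$, $0\leq l\leq Z$, is Zariski dense in $\pic^{l'}(Z)$. For this $l$ the map
$c^{l'-l}(Z-l)$ is dominant, so its differential is onto at some divisor $\Delta$. This
differential is the coboundary $H^0(\calO_\Delta(\Delta))\to H^1(\calO_{Z-l})$, cf.
\cite{Mu66,NNI}, and its cokernel is $H^1(\calO_{Z-l}(\Delta))$. By semicontinuity
$h^1(Z-l,\calL(-l))=0$ for general $\calL$; this is trivially true if $l=Z$. Take such an
$\calL$ with $f(\calL)=l$. By (\ref{eq:shift}) $0\leq h^1(Z,\calL)=-\chi(l)-(l',l)$. By
(\ref{eq:dom}) $l=0$ and $h^1(Z,\calL)=0$.
\end{proof}

\subsection{WECC and ECC}
Assume that the link is a rational homology sphere and that $\tX$ is good. The map
$l\mapsto\calO_{\tX}(l)$ extends uniquely to a homomorphism $L'\to\pic(\tX)$ which splits
$c_1$. One says that $\tX$ satisfies ECC if $\calO_{\tX}(-E_v^*)$ has no fixed components
for every end vertex $v$. It satisfies WECC if for every end vertex this holds for some
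positive power of $\calO_{\tX}(-E_v^*)$. See \cite[5.2]{NNIII}.

\begin{corollary}\label{cor:ECC}
For an elliptic germ WECC and ECC are equivalent on every good resolution.
\end{corollary}

\begin{proof}
Assume WECC, let $v$ be an end vertex, and put $l'=-E_v^*$. A power of $\calO_{\tX}(l')$
is trivial on $D_r$, and $\pic^0(D_r)$ has no torsion. So $\calO_{\tX}(l')\in T$. If $E_w$
were critical, then $E_v\leq D_{r+1}$, and $E_w\not\leq D_{r+1}$ would be the only
neighbour of $E_v$. Then $|D_{r+1}|=E_v\simeq\mathbb P^1$, which contradicts
$\chi(D_{r+1})=0$. Now apply Theorem \ref{th:Abel}{\it (c)}.
\end{proof}

\begin{example}\label{ex:WECC} {\bf WECC does not imply ECC when $\min\chi=-1$.}
Consider $B=\{x^2=y^5\}$ in the weighted projective plane with coordinates $(z:y:x)$ of
weights $(1,2,5)$. It avoids the singular points of the plane, and $B^2=10$. In the chart
$z=1$ it is parametrized by $(x,y)=(t^5,t^2)$, and it meets $\{z=0\}$ transversally at the
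smooth point $t=\infty$. Choose distinct $u_1,\dots,u_{11}\in\C^*$ with $\sum u_i=0$ and
$\sum u_i^3\neq0$, and blow up the points $p_i=\{t=1/u_i\}$. The strict transform, still
denoted by $B$, has $B^2=-1$. So it contracts to a normal singularity. As
$\chi(kB)=k(k-3)/2$, this germ has $\min\chi=-1$.

Let $\pi$ be the composition of the four blow--ups which resolve the cusp. Denote their
exceptional curves by $E_1,\dots,E_4$ and the strict transform of $B$ by $E_5$. We get the
minimal good resolution $\tX$. Its graph has the node $E_4$ and the legs $E_3$, $E_5$ and
$E_2\cup E_1$, with end vertices $E_1,E_3,E_5$. The self--intersections of
$E_1,\dots,E_5$ are $-2,-3,-2,-1,-11$, and the link is the integral homology sphere
$\Sigma(2,5,11)$.

\emph{WECC holds.} By \cite[Lemma 8.1.3]{NNIII} and its proof, a power of
$\calO_{\tX}(-E_v^*)$ has no fixed components as soon as this bundle is trivial near
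$\cup_{w\neq v}E_w$. For $v=3,5$ this is automatic, as the remaining graph is a string.
For $v=1$ the remaining curves resolve a minimally elliptic singularity with
$C=E_2+E_3+2E_4+E_5$, so it suffices to check triviality on $C$. We have
$E_1^*=2\pi^*B+(E_1+E_2+E_3+2E_4)$. The divisors of the functions $x^2-y^5$ and $y$ give
$$\calO_C(\pi^*B)\simeq\calO_C(10\cdot\infty-\textstyle\sum p_i),\qquad
\calO_C(E_1+E_2+E_3+2E_4)\simeq\calO_C(2\cdot\infty).$$
So $\calO_C(-E_1^*)$ is the square of $\calO_C(\sum p_i-11\cdot\infty)$. On $E_5$ the last
divisor is that of $\varphi(t):=\prod(1-u_it)$. The scheme $E_5\cap(C-E_5)$ is
$\{t^2=0\}$, and $\varphi\equiv1\pmod{t^2}$. Hence $\varphi$ extends by the constant $1$
to a meromorphic function on $C$, and the bundle is trivial.

\emph{ECC fails.} We have $E_5^*=\pi^*B$. If $\calO_{\tX}(-E_5^*)$ had no fixed
components, then the degree one bundle
$\calO_B(-B)\simeq\calO_B(\sum p_i-10\cdot\infty)$ would have a nonzero section. Its zero
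is a smooth point $t=1/u$ with $u\in\C$. Then $\varphi(t)/(1-ut)$ is a unit of
$\C\{t^2,t^5\}$, so its logarithm has no terms in $t$ or $t^3$. This gives
$u=\sum u_i=0$ and $u^3=\sum u_i^3\neq0$, a contradiction.
\end{example}

\end{document}
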